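# A short proof that injective piecewise contractions are coded by interval exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pires proved that all codings of an injective piecewise contraction of $n$ intervals are, after finitely many letters, either periodic or codings of a single exchange of at most $n$ intervals. We give a short, self-contained proof based on Helly's selection theorem and the pigeonhole principle. Contraction is never used, so the theorem holds for every injective piecewise continuous map. We also give a short proof of Pires's converse theorem and settle a point about endpoints in the statement.

## 1. Introduction

### Definitions

Let $I=[0,1)$, and let $f:I\to I$ be given together with a partition of $I$ into non-degenerate intervals $I_1,\dots,I_n$. The *coding* of $x\in I$ is the word $\theta_f(x)=\theta_0\theta_1\dots$ defined by $f^k(x)\in I_{\theta_k}$. We call $x$ *aperiodic* if its coding is not ultimately periodic. Two words are *isomorphic* if they differ by a bijective renaming of letters. The map $f$ is an *$n$-PC* (piecewise contraction) if, for some $\lambda<1$, it is $\lambda$-Lipschitz on each $I_i$.

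An *$m$-IET* (interval exchange transformation) is a bijection $T:I\to I$, with a partition of $I$ into non-degenerate intervals $J_1,\dots,J_m$, such that $T(y)=\pm y+b_i$ on $J_i\setminus\{0\}$. It is

- *strict* if the formula also holds at $0$;
- *standard* if it is strict, all signs are $+$, and all $J_i$ have the form $[a,b)$;
- *transitive* if it has a dense forward orbit.

The definition printed in [P2] is the strict one. When a branch reverses orientation, some freedom at endpoints is customary [NPT, FHZ]. Here it is necessary: Section 4 shows that the theorem is false if no exception is allowed. We allow only the point $0$, and the orbits that realize the codings avoid all endpoints.

### Results

**Theorem A.** *Let $n\ge2$, and let $f:I\to I$ be injective and continuous on each of $I_1,\dots,I_n$. There is an $m$-IET $T$, with $2\le m\le n$, such that:*

1. *For every $x\in I$ there is $k\ge 0$ such that $\theta_f(f^k(x))$ is either periodic or isomorphic to a non ultimately periodic coding of $T$.*
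2. *The aperiodic points of $T$ are dense. No open interval consists of periodic points of $T$, and no periodic orbit of $T$ attracts an open interval.*
3. *If $f$ is increasing on each $I_i$, then $T$ is standard and has no periodic points.*

*If (1) is required only for one given point $x$, then $T$ can be chosen transitive.*

For injective $n$-PCs, this gives the main theorem of Pires [P2, Theorem 2.1], the accompanying remark on increasing maps, and [P2, Corollary 2.3]. The converse is [P2, Theorem 2.2]:

**Theorem B.** *For every strict transitive $n$-IET $T$ there are an injective $n$-PC $f$, affine with slope $\pm\frac12$ on each piece, and a continuous nondecreasing surjection $h:I\to I$, such that $\theta_f(x)=\theta_T(h(x))$ for all $x\in I$. In particular, $f$ and $T$ have the same codings, and hence the same languages.*

### Previous work

Gambaudo and Tresser [GT] treated contractions with two pieces. Catsigeras, Guiraud and Meyroneinc [CGM] proved that codings of injective piecewise contractions have eventually affine complexity. Calderón, Catsigeras and Guiraud [CCG] decomposed the attractor of a piecewise contraction into periodic orbits and minimal Cantor sets.

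Pires [P1] showed that an injective piecewise continuous map with no connections and no periodic points is semiconjugate to an IET. Ferenczi, Hubert and Zamboni [FHZ] characterized the languages of IETs, with or without flips, by an order condition together with recurrence. To apply their characterization here, one must also establish these properties for the tails of the codings.

The simplest earlier proof of the main theorem that I know is the original one in [P2]. It uses:

- an analysis of finite $\omega$-limit sets;
- a lemma on first-return maps, and a three-case analysis of orbits accumulating at endpoints;
- an adaptation of the invariant-measure theorem of [P1], with an identification of the support;
- a structure lemma from [NP], which reduces the problem to finitely many attractors.

Its transitive version also uses the decomposition of an IET into minimal components and a second semiconjugacy.

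### What is new

Like [P1, P2], we use the classical idea of taking the distribution function of an orbit as a new coordinate. All the ingredients just listed are replaced by three short arguments.

- The distribution function is continuous because any two left neighbourhoods $(c-\delta,c)$ of a point are nested (Step 2).
- A countable sum handles all orbits at once, so we never count attractors (Step 3).
- We apply the classical finiteness of saddle connections to the *quotient* exchange. An orbit that meets its endpoints infinitely often must do so with positive frequency, whereas endpoints have frequency zero (Step 4). This replaces all the return-map analysis of $f$.

The proof also removes the contraction hypothesis of [P2], without imposing the hypotheses of [P1].

## 2. Proof of Theorem A

We use Helly's selection theorem: *every sequence of nondecreasing functions $[0,1]\to[0,1]$ has a subsequence that converges at every point.*

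If $f$ has no aperiodic point, take $T$ to be an irrational rotation. Assume from now on that aperiodic points exist. Since $f$ is injective and continuous on $I_i$, it is strictly monotone there. Put $\sigma_i=1$ if it is increasing and $\sigma_i=-1$ if it is decreasing. We write $x_k=f^k(x)$.

### Step 1. The distribution of an orbit

Let $x$ be aperiodic. By Helly's theorem, along some subsequence of integers $N$ the limit
$$h_x(t)=\lim_N \frac1N\,\#\{0\le k<N: x_k<t\}$$
exists for all $t\in[0,1]$. The function $h_x$ is nondecreasing, with $h_x(0)=0$ and $h_x(1)=1$. Frequencies for the orbit of $x$ are always taken along this subsequence.

The points $x_k$ are distinct. Hence the orbit visits any interval with endpoints $a\le b$ with frequency $h_x(b)-h_x(a)$, whether or not the interval contains its endpoints.

For $s,t\in I_i$, injectivity shows that $x_k$ lies between $s$ and $t$ if and only if $x_{k+1}$ lies between $f(s)$ and $f(t)$. Therefore
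$$h_x(f(t))-h_x(f(s))=\sigma_i\big(h_x(t)-h_x(s)\big)\qquad(s,t\in I_i).\tag{$*$}$$

### Step 2. The function $h_x$ is continuous

Suppose $h_x$ has a jump of size $\varepsilon>0$ on the left of $c$. (A jump on the right is symmetric.) Then every interval $K_\delta=(c-\delta,c)$ is visited with frequency at least $\varepsilon$, so it is visited twice within $2/\varepsilon$ steps. The $K_\delta$ are nested, so a single integer $1\le p\le 2/\varepsilon$ satisfies
$$f^p(K_\delta)\cap K_\delta\neq\emptyset\quad\text{for all small }\delta.$$

By injectivity, only finitely many points reach an endpoint of some $I_i$ within $p$ steps. Choose $K=K_\delta$ containing none of them. All points of $K$ then share their first $p$ letters, and $f^p$ is continuous and strictly monotone on $K$. By the last display, $f^p(t)$ tends to $c$ from below as $t\uparrow c$. Thus $f^p(K)=(c-\delta',c)$ for some $\delta'>0$, and so
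$$f^p(K)\subset K\qquad\text{or}\qquad K\subset f^p(K).$$

Consider the infinite set $S=\{k\ge0:x_k\in K\}$. In the first case, $k\in S$ implies $k+p\in S$. In the second, for $k\geq 0$, injectivity shows that $k+p\in S$ implies $k\in S$. Either way, $S$ contains a whole progression $r,\,r+p,\,r+2p,\dots$. The coding of $x_r$ then has period $p$, a contradiction.

### Step 3. One exchange for all orbits

For each interval with rational endpoints on which some $h_x$ is non-constant, choose one such $h_x$. List the chosen functions as $g_1,g_2,\dots$, allowing repetitions, and put
$$h=\sum_{j\ge1}2^{-j}g_j .$$
This is a continuous nondecreasing map of $[0,1]$ onto itself, and it satisfies $(*)$. A continuous function that is non-constant on an interval is non-constant on a subinterval with rational endpoints. Hence
$$h\text{ is constant on an interval}\iff\text{every }h_x\text{ is constant on it}.\tag{$**$}$$

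By $(*)$, there are isometries $T_i(y)=\sigma_iy+b_i$ of $\mathbb R$ such that
$$h\circ f=T_i\circ h\quad\text{on }I_i\qquad(1\le i\le n).$$
Let $J_i$ be the interior of $h(I_i)$. Then $T_i(J_i)$ is the interior of $h(f(I_i))$. The $I_i$ are disjoint intervals, so are the $f(I_i)$, and $h$ is monotone. Hence the $J_i$ are disjoint, and so are the $T_i(J_i)$. Each of these two families has total length $1$.

Let $m\le n$ be the number of non-empty $J_i$, and let $E=[0,1]\setminus\bigcup_i J_i$ be the finite set of their endpoints. Put $T=T_i$ on $J_i$. This defines an exchange of $m$ intervals off $E$, whose intervals we continue to label by their indices $i$. The values on $E$ play no part in the argument and are filled in at Step 6.

Since $h$ is monotone, $h(t)\in J_i$ forces $t\in I_i$. Thus
$$t\in I_i\ \text{ and }\ h(t)\notin E\quad\Longrightarrow\quad h(t)\in J_i\ \text{ and }\ h(f(t))=T(h(t)).\tag{$\dagger$}$$

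### Step 4. Aperiodic orbits eventually avoid the endpoints

Let $x$ be aperiodic and put $y_k=h(x_k)$. We claim that $y_k\in E$ for only finitely many $k$.

Suppose not, and let $k<l$ be two consecutive such times. By $(\dagger)$, the sequence $y_{k+1},\dots,y_l$ is the $T$-orbit of $y_{k+1}$ up to its first arrival in $E$. So $l-k$ is determined by $y_{k+1}$, which lies in the finite set $T_1(E)\cup\dots\cup T_n(E)$. The gaps $l-k$ are therefore bounded, and the orbit of $x$ visits $h^{-1}(E)$ with positive frequency.

But $h^{-1}(E)$ is a finite union of intervals on which $h$ is constant. By $(**)$, $h_x$ is constant on each of them, so the frequency is zero. This contradiction proves the claim.

Now $(\dagger)$ gives, for all large $k$,
$$y_{k+1}=T(y_k)\qquad\text{and}\qquad\theta_f(x_k)=\theta_T(y_k).$$
This proves (1). It also gives $m\ge2$, since a word that is not ultimately periodic uses at least two letters.

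### Step 5. Density and transitivity

Let $U\subset(0,1)$ be a non-empty open interval. Then $h$ is non-constant on the interval $h^{-1}(U)$, and hence so is some $h_x$. The orbit of this $x$ visits $h^{-1}(U)$ infinitely often. Thus $y_k\in U$ for arbitrarily large $k$, and by Step 4 these points are aperiodic for $T$.

So aperiodic points are dense, and no open interval consists of periodic points. No periodic orbit attracts an open interval either: $T$ preserves Lebesgue measure, so by Poincaré's recurrence theorem almost every point belongs to its own $\omega$-limit set. This proves (2).

If only one aperiodic point $x$ is to be coded, take $h=h_x$ in Step 3. Step 4 still applies to this $x$. The argument just given shows that $(y_k)$ visits every $U$ infinitely often, so $T$ is transitive. If the given point is not aperiodic, an irrational rotation will do.

### Step 6. The values at the endpoints

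If all $\sigma_i=1$, adjoin to each $J_i$ its left endpoint and use $T_i$ there. Then $T$ is standard. A periodic point $y$ would give an interval $[y,y+\varepsilon)$ of periodic points, so there is none. This proves (3).

In general, let $E'$ be the set of endpoints of the intervals $T_i(J_i)$. Form a bipartite multigraph with sides $E$ and $E'$, joining each endpoint $e$ of each non-empty $J_i$ to $T_i(e)$ by an edge labelled $i$. Add two more edges, one from $0$ to $0$ and one from $1$ to $1$.

Every vertex has degree two, so the graph is a disjoint union of even cycles. Taking alternate edges gives a perfect matching that contains the added edge from $1$ to $1$. For $e\in E\setminus\{1\}$, let $T(e)$ be the partner of $e$. Adjoin $0$ to the first interval, and adjoin every other such $e$ to the interval named by its matching edge. Then $T$ is a bijection of $I$ that equals $T_i$ on the enlarged $J_i$, except possibly at $0$. ∎

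## 3. Proof of Theorem B

As in [P2], we blow up orbits in the manner of Denjoy. We start these orbits at the endpoints of the image intervals, so that no gap appears inside the image of a branch.

Let $J_1,\dots,J_n$ be the intervals of $T$, and let $\sigma_i$ be its slope on $J_i$. Let $Z$ be the set of endpoints of the $T(J_i)$ that lie in $I$, and put $O=\bigcup_{k\ge0}T^k(Z)$.

**The set $O$ is dense.** This is a classical argument (compare [K]). Suppose $U\subset(0,1)$ is a maximal open interval missing $O$. The map $T^{-1}$ sends any open interval missing $O$ isometrically onto another such interval. The intervals $T^{-k}(U)$ have equal lengths, so two of them meet. Hence $T^{-p}(U)$ meets $U$ for some $p\ge1$. Maximality gives $T^{-p}(U)=U$, so $T^{2p}$ is the identity on $U$. This is impossible, because a dense orbit enters $U$.

**The blow-up.** With $c=1/(2\,\#Z)$, define the probability measure
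$$\nu=c\sum_{z\in Z}\sum_{k\ge0}2^{-k}\delta_{T^k(z)}.$$
Since $T$ is injective,
$$\nu(T(A))=\tfrac12\nu(A)+c\,\#\big(Z\cap T(A)\big)\qquad(A\subset I).\tag{$\ddagger$}$$
For $y\in I$ put
$$G_y=\big[\nu([0,y)),\ \nu([0,y])\big].$$
Since $O$ is dense, these possibly degenerate intervals lie in $I$, are disjoint, and are ordered like the points $y$. They cover $I$, because $t\in G_y$ for the least $y$ with $\nu([0,y])\ge t$. Define $h=y$ on $G_y$. Then $h:I\to I$ is nondecreasing and onto, hence continuous. Put $I_i=h^{-1}(J_i)$.

**The contraction.** Let $V=(a,b)$ be the interior of $J_i$. The open intervals $h^{-1}(V)$ and $h^{-1}(T(V))$ have lengths $\nu(V)$ and $\nu(V)/2$, by $(\ddagger)$ and because $T(V)$ misses $Z$. Define $f$ on $I_i$ as the affine map of slope $\sigma_i/2$ that takes the first interval onto the second.

For $y\in V$, applying $(\ddagger)$ to $(a,y)$ and to $\{y\}$ gives $f(G_y)=G_{T(y)}$.

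If $y\in J_i$ is an endpoint of $J_i$, then $f(G_y)$ and $G_{T(y)}$ are closed intervals abutting the same end of $h^{-1}(T(V))$. By $(\ddagger)$ the first is strictly shorter, so $f(G_y)\subset G_{T(y)}$.

Thus $f$ maps $I$ into $I$ and $h\circ f=T\circ h$. It follows that $\theta_f(x)=\theta_T(h(x))$ for all $x$. The sets $f(I_i)\subset h^{-1}(T(J_i))$ are disjoint, so $f$ is injective. ∎

The endpoint case with $T(y)=0$ also shows that this $f$ omits the value $0$.

## 4. The exceptional point is necessary

This section is not needed for the proofs above. It shows that the endpoint convention in Theorem A cannot be improved, even for contractions.

**Proposition.** *There is an injective $4$-PC with a non ultimately periodic coding, no tail of which is isomorphic to a coding of a strict $m$-IET with $m\le4$.*

**Proof.** Applied to an irrational rotation, Section 3 gives an injective $2$-PC $g:[0,1)\to(0,1)$ of slope $\frac12$, all of whose points are aperiodic. Define an injective self-map of $[0,6)$ by
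$$F(t)=\begin{cases}2+g(t),&t\in[0,1)\quad(\text{letters }1,2),\\ t+2,&t\in[1,4)\quad(\text{letter }3),\\ 6-t,&t\in[4,6)\quad(\text{letter }4).\end{cases}$$
For $t\in[0,1)$ and $u=g(t)$, the orbit runs
$$t\mapsto 2+u\mapsto4+u\mapsto2-u\mapsto4-u\mapsto6-u\mapsto u .$$
Its coding is $w=s_0\,34334\,s_1\,34334\dots$, where $s_0s_1\dots=\theta_g(t)$. This word is not ultimately periodic, and it contains all four letters infinitely often.

Let $\lambda=2^{-1/6}$. Rescale the cells $[j,j+1)$, for $j=2,4,1,3,5,0$, to lengths proportional to $1,\lambda,\dots,\lambda^5$, with total length $1$. This conjugates $F$ to an injective $4$-PC with slopes $\pm\lambda$.

Suppose a tail of $w$ is isomorphic to a coding of a strict $m$-IET $T$ with $m\le4$. Then $m=4$. Name its intervals $J_1,\dots,J_4$ by the corresponding letters, and write $A<B$ when $A$ lies to the left of $B$. Let $p_0,\dots,p_6$ be any segment of the orbit with letters $s,3,4,3,3,4,s'$, where $s,s'\in\{1,2\}$.

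If $T$ were a reflection on $J_3$, we would have $p_5=p_3$. So it is a translation there, by some $\tau\ne0$. Suppose first that $\tau>0$.

- Since $p_4<p_5$, we have $J_3<J_4$. Hence $p_4<p_2$, and subtracting $\tau$ gives $p_3<p_1$.
- The interval $T(J_3)$ contains $[p_4,p_5]$ but not $p_1$, and $p_1<p_5$. Hence $p_3<p_1<p_4$, which gives $T(J_4)<T(J_s)<T(J_3)$.
- Since $p_6\in T(J_4)$, we get $p_6<p_1$. Hence $J_{s'}<J_3$, and so $p_6<p_3$.
- We have $p_2=p_1+\tau<p_4+\tau=p_5$, while $T(p_2)=p_3>p_6=T(p_5)$. So $T$ reverses $J_4$.

Each of $s$ and $s'$ takes both values as the segment varies. Therefore $J_4$ is the rightmost interval and $T(J_4)$ is the leftmost image. If $\tau<0$, all the inequalities reverse: $T$ again reverses $J_4$, which is now leftmost, and $T(J_4)$ is rightmost.

In both cases $T(y)=1-y$ on $J_4$, and $0$ belongs to $J_4$ or to $T(J_4)$. This forces $1\in I$, a contradiction. ∎
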